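# Exact sign and amplitude of the magnetic mirage of an impurity on a metallic sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytic theory of the magnetic mirage of an interacting impurity on a metallic sphere. For a smooth impurity orbital we prove that the mirage never vanishes and that its sign is fixed by an electron parity, at every size and coupling, for Anderson impurities, Kondo impurities and pairs of Kondo impurities. For an open shell we express its amplitude through the spin autocorrelation of the impurity, averaged over the time of flight to the antipode. The error vanishes in the wide-band limit, uniformly in the Coulomb repulsion and in the impurity level. The mirage is thereby shown to survive in arbitrarily large spheres, and is bounded on both sides by the local susceptibility.

PACS numbers: 72.15.Qm, 73.22.-f

---

A confined metal can act as a lens for its own electrons. The best known example is the elliptical corral of Manoharan *et al.* [1], where the Kondo signature of a Co atom at one focus reappears at the other. Hallberg, Correa and Balseiro [2] asked whether the spin of the impurity is imaged too. They diagonalized an impurity on a small sphere and found a peak in the spin correlation at the antipode. For a Kondo impurity this magnetic mirage was antiferromagnetic for an open shell and ferromagnetic for a closed one. Large spheres were reached only by replacing the exchange with an Ising coupling.

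Later studies of the magnetic mirage also used one-body approximations or small clusters [3–5]. One of them found little recovery of the correlation at the empty focus of a leaky corral [4]. Impurities in a finite box have been studied by scaling and numerical methods [6,7], and their ground-state spin is known exactly [8–10]. In an infinite metal, the screening cloud and its connection with the spin dynamics of the impurity are understood through perturbation theory and Fermi-liquid arguments [11,12]. To our knowledge, two basic questions about the interacting problem remain open. Does the sign rule hold at all sizes and couplings? What fixes the amplitude when the sphere is large?

Here we answer both. We first prove the sign rule. We then show that the correlation is concentrated at the antipode, and derive a formula for its amplitude with a controlled error, Eq. (13). The chain representation and the Perron–Frobenius argument that we use are those of Refs. [8–10]. The new steps are to locate the antipode on the chain and to combine the positivity of a three-point function with spin conservation.

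We measure energies in units of $\hbar^2/2m_eR^2$, where $R$ is the radius, and place the impurity at $\theta=0$. The Anderson Hamiltonian is

$$
H=\sum_{l\le M,\,m,\,\sigma}\varepsilon_l\,c^\dagger_{lm\sigma}c_{lm\sigma}+E_d\,n_d+U n_{d\uparrow}n_{d\downarrow}+H_V,\qquad
H_V=\sum_{l,\sigma}V_l\,(c^\dagger_{l\sigma}d_\sigma+{\rm H.c.}).\tag{1}
$$

Here $\varepsilon_l=l(l+1)$, $c_{l\sigma}\equiv c_{l0\sigma}$, $V_l=Vf_lY_l(0)$ with $V>0$, and $Y_l(\theta)=\sqrt{(2l+1)/4\pi}\,P_l(\cos\theta)$. The parameters $U$ and $E_d$ are arbitrary real numbers. We write $\mathbf S$ for the impurity spin and $\mathbf s(\theta)$ for the conduction spin per unit solid angle.

We consider two form factors. The *sharp* cutoff $f_l=1$ is that of Ref. [2]. The *smooth* cutoff is

$$
f_l=\frac{M!\,(M+1)!}{(M-l)!\,(M+l+1)!}=\prod_{j=1}^{l}\frac{M+1-j}{M+1+j}.\tag{2}
$$

It describes hybridization with the packet $\cos^{2M}(\theta/2)$, whose radius is about $2R/\sqrt M$. Unlike the sharply truncated orbital, this packet has no direct overlap with the antipode.

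The impurity and the $m=0$ orbitals form the *axial channel*, which holds a conserved number $n$ of electrons. The other orbitals are free spectators and vanish at the poles. The Lanczos recursion started from the vector $(V_l)$ turns the axial channel into an open chain $d,b_0,\dots,b_M$. We choose the signs of the $b_j$ so that all hoppings are negative.

We use the occupation basis with all up-spin creation operators to the left of the down-spin ones, each set ordered along the chain. In a sector of fixed $(n_\uparrow,n_\downarrow)$ the off-diagonal elements of $H$ are then non-positive and connect all basis states. Hence $e^{-tH}$ has non-negative entries, and the lowest state of the sector is unique and has strictly positive components. Every multiplet appears in the sector of smallest $|S^z_{\rm tot}|$, so the ground multiplet at each $n$ is unique. It is a singlet for even $n$ [10].

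As a preliminary, we determine $n$. Let $\Psi_n$ be the axial ground state of smallest $S^z_{\rm tot}\ge0$, with energy $E_n$. The sectors of $\Psi_n$ and $\Psi_{n+1}$ differ by one electron of some spin $\sigma$, and

$$
(E_{n+1}-E_n-\varepsilon_l)\langle\Psi_{n+1}|c^\dagger_{l\sigma}|\Psi_n\rangle=V_l\langle\Psi_{n+1}|d^\dagger_\sigma|\Psi_n\rangle .
$$

The right side is nonzero, because the nonzero elements of $d_\sigma^\dagger$ between two sectors all have one sign. So $E_{n+1}-E_n$ cannot cross $\varepsilon_l$ as $U$ varies. From the one-body problem at $U=0$, it lies below $\varepsilon_l$ for $n\le2l+1$ and above it for $n\ge 2l+2$. For $N$ electrons in total and $1\le L\le M$, this gives

$$
\begin{aligned}
&\text{closed shell:}&&N=2L^2+1,&&n=2L+1,\\
&\text{open shell:}&&2L^2+2\le N\le2(L+1)^2,&&n=2L+2,
\end{aligned}\tag{3}
$$

since at these values any transfer of electrons to or from the spectators raises the energy.

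We now turn to the sign of the mirage. Along with Eq. (1) we treat the Kondo model, in which $d$ is singly occupied and $H_V$ is replaced by $J\,\mathbf S\cdot\mathbf s_{b_0}$. The impurity is still counted in $n$.

**Result I.** *Take the smooth cutoff and $2\le n\le 2M+2$. For the Anderson model, and for the Kondo model with any $J>0$, the axial ground state satisfies*

$$
(-1)^{n}\,\langle\mathbf S\cdot\mathbf s(\pi)\rangle<0 .\tag{4}
$$

*For any $J<0$ the inequality is reversed. In particular, the mirage of an Anderson impurity is ferromagnetic for every closed shell and antiferromagnetic for every open shell.*

The key fact is that the antipode is exactly the last site of the chain. Since $\varepsilon_l-\varepsilon_k=(l-k)(l+k+1)$,

$$
\prod_{k\ne l}(\varepsilon_l-\varepsilon_k)=(-1)^{M-l}\,\frac{(M-l)!\,(M+l+1)!}{2l+1}.
$$

Comparison with Eq. (2) gives

$$
V_l\,Y_l(\pi)=\frac{\rm const}{\prod_{k\ne l}(\varepsilon_l-\varepsilon_k)} .\tag{5}
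$$

By Lagrange interpolation, $\sum_lV_lY_l(\pi)\varepsilon_l^{\,j}=0$ for $0\le j<M$. The vector $(Y_l(\pi))$ is therefore orthogonal to $b_0,\dots,b_{M-1}$, and $\mathbf s(\pi)$ is a positive multiple of $\mathbf s_{b_M}$. (Related chains with quadratic spectra occur in quantum state transfer [13].)

For any chain site $b$,

$$
S^+s_b^-=-(d^\dagger_\uparrow b_\uparrow)(b^\dagger_\downarrow d_\downarrow).\tag{6}
$$

For $b=b_M$, each bracket carries an electron from one end of the chain to the other, past all other electrons of its spin. Every nonzero matrix element of Eq. (6) thus equals $-(-1)^{n_\uparrow-1}(-1)^{n_\downarrow-1}=-(-1)^n$.

Each member of the ground multiplet is the positive lowest state of its sector, so $(-1)^n\langle S^xs^x_{b_M}+S^ys^y_{b_M}\rangle\le0$ in each. The inequality is strict at the smallest $|S^z_{\rm tot}|$, because for $2\le n\le2M+2$ that sector contains configurations with a single down electron on $d$ and a single up electron on $b_M$. Averaged over the multiplet, the transverse correlation is $2/3$ of the scalar one. This proves Eq. (4) for the Anderson model.

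For the Kondo model, Eq. (6) with $b=b_0$ shows that the spin-flip elements are negative when $J>0$. In the stated range of $n$ they connect the two impurity orientations whenever both occur in a sector. The same proof therefore applies. For $J<0$ we multiply the basis states with impurity spin down by $-1$. This restores the negative elements and reverses the sign of $S^\pm$, which completes the proof.

To obtain the amplitude we consider the Anderson model with an open shell $L$, and define

$$
E_F=\varepsilon_L,\qquad \Delta=2L+1,\qquad \Gamma=\frac{\pi V_L^2}{\Delta},\qquad A=\frac{\langle\mathbf S\cdot\mathbf s(\pi)\rangle}{Y_L(\pi)^2}.
$$

Thus $\Delta$ is the level spacing, $\Gamma$ is the hybridization width, and $A$ is the mirage in units of the density of one Fermi orbital.

Let $K$ be the axial Hamiltonian minus $E_Fn$, shifted so that its lowest eigenvalue is zero. By the inequalities preceding Eq. (3), its unique ground state is the singlet $\Psi_{2L+2}$. The spectators do not contribute to $\langle\mathbf S\cdot\mathbf s(\theta)\rangle$, because $\langle\mathbf S\rangle=0$ and $n$ is fixed. With $O(\tau)=e^{\tau K}Oe^{-\tau K}$, we introduce

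$$
F(\tau,\tau')=\langle T\,d^\dagger_\uparrow(\tau)\,d_\downarrow(\tau')\,S^-(0)\rangle .
$$

This function obeys $|F|\le1$. It decays exponentially in all directions, since every intermediate state has $S^z_{\rm tot}\neq0$. It also has a definite sign:

$$
{\rm sgn}(\tau)\,{\rm sgn}(\tau')\,F(\tau,\tau')\ge0 .\tag{7}
$$

To see this, write $F=\langle T\,[d^\dagger_\uparrow(\tau)d_\uparrow(0)]\,[d_\downarrow(\tau')d^\dagger_\downarrow(0)]\rangle$. Ordering the operators within each bracket gives the two signs in Eq. (7). In our basis $d_\uparrow=\alpha$ and $d_\downarrow=(-1)^{n_\uparrow}\beta$, where $\alpha$ and $\beta$ are non-negative matrices that act on the up and down configurations respectively. The sign from interleaving the two brackets in time cancels the sign from bringing the two factors $(-1)^{n_\uparrow}$ together. What remains is a product of non-negative matrices between positive vectors.

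Put $x_l=\varepsilon_l-E_F$. The equation of motion is $\partial_tc_{l\sigma}=-x_lc_{l\sigma}-V_ld_\sigma$. It produces no contact terms in the products considered here, since the operators involved anticommute with each other and commute with $S^-$. Its decaying solution amounts to the substitutions

$$
c_{l\downarrow}(t)\to-V_l\!\int\! G_l(t-\tau')\,d_\downarrow(\tau')\,d\tau',\qquad
c^\dagger_{l\uparrow}(t)\to-V_l\!\int\! G_l(\tau-t)\,d^\dagger_\uparrow(\tau)\,d\tau .\tag{8}
$$

For $l\ne L$, $G_l(s)={\rm sgn}(s)\,e^{-x_ls}$ when $x_ls>0$, and $G_l(s)=0$ otherwise. For $l=L$ we take $G_L(s)=\frac12{\rm sgn}(s)$. Any constant may be added to $G_L$, because integrating the equations for $c_L$ and $c_L^\dagger$ over all times gives

$$
\int F\,d\tau=\int F\,d\tau'=0 .\tag{9}
$$

We may thus take $G_L$ to vanish on either half-line. Together with Eq. (7), this shows that the four quadrants of the $(\tau,\tau')$ plane carry the same weight $w$:

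$$
w\equiv V_L^2\!\iint_{\rm quadrant}\!|F|=-\tfrac23\langle\mathbf S\cdot\mathbf s_L\rangle\le\tfrac12,\qquad
V_L\!\int|F|\,d\tau\le2,\qquad V_L\!\int|F|\,d\tau'\le2 .\tag{10}
$$

Here $\mathbf s_L$ is the spin of the orbital $c_L$. The last two bounds hold because each half-line integral is a time-ordered product of operators of norm one. These bounds contain neither $U$ nor $E_d$, and this is why the estimates below are uniform.

In a singlet $\langle\mathbf S\cdot\mathbf s\rangle=\frac32\langle s^+S^-\rangle$, so Eq. (8) gives

$$
\langle\mathbf S\cdot\mathbf s(\theta)\rangle=\frac32\iint g_\theta(\tau)\,g_\theta(-\tau')\,F(\tau,\tau'),\qquad g_\theta=\sum_lY_l(\theta)V_lG_l .\tag{11}
$$

At the antipode we write $g_\pi=Y_L(\pi)V_L\,g$, where

$$
g=\sum_l(-1)^{l-L}q_lG_l,\qquad q_l=\frac{(2l+1)f_l}{(2L+1)f_L}.
$$

When comparing spheres of different size we keep the impurity orbital comparable to the Fermi wavelength. We fix $\lambda\geq2$ and assume $2L\le M\le\lambda L$ for the sharp cutoff, or $L^2\le M\le\lambda L^2$ for the smooth one. The symbols $\lesssim$ and $\gtrsim$ hide constants that depend only on $\lambda$. In both cases $f_l$ is non-increasing, $f_L\gtrsim1$ and $\sum_lf_l\lesssim L$. For the smooth cutoff this follows from Eq. (2), which also gives $f_l\le e^{-l(l+1)/(M+1)}$.

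**Result II.** *For the smooth cutoff, $-\frac34\le\langle\mathbf S\cdot\mathbf s_L\rangle\le A<0$, and the constant $\frac34$ is optimal. For either cutoff and $0<\theta<\pi$,*

$$
|\langle\mathbf S\cdot\mathbf s(\theta)\rangle|\lesssim\frac1{\sin\theta\,(1-\cos\theta)^2}.\tag{12}
$$

The correlation at a fixed latitude thus stays bounded as $L$ grows, whereas at the antipode it equals $(2L+1)A/4\pi$.

For the first statement, Eq. (5) and a partial fraction expansion give, for imaginary $z$,

$$
\int e^{z\tau}g'(\tau)\,d\tau=\sum_l(-1)^{l-L}q_l\,\frac{z}{z-x_l}=\prod_{l\neq L}\frac1{1-z/x_l}.
$$

The derivative $g'$ is therefore a convolution of one-sided exponential probability densities (a Pólya frequency function [14]). So $g$ increases, and its total increase is one. Choose the free constant in $G_L$ so that $g(0)=0$. Then $|g|\le p$ for $\tau>0$ and $|g|\le1-p$ for $\tau<0$, with some $p\in[0,1]$. Summing Eq. (11) over the four quadrants gives $|A|\le\frac32w$, and $A<0$ by Result I.

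For $E_d<E_F<E_d+U$ and $V\to0$, the ground state tends to the singlet formed by $d$ and $c_L$. There $A=-\frac34$, so the constant is optimal.

For Eq. (12) we use the Christoffel–Darboux formula and Bernstein's inequality $|P_l(\cos\theta)|\le(2/\pi l\sin\theta)^{1/2}$ [15]:

$$
\Big|\sum_{k\le l}(2k+1)P_k\Big|=\frac{(l+1)\,|P_l-P_{l+1}|}{1-\cos\theta}\lesssim\frac{\sqrt{l+1}}{\sqrt{\sin\theta}\,(1-\cos\theta)} .
$$

The sequence $z_l=f_lG_l(\tau)$ obeys $\sum_l\sqrt{l+1}\,|z_l-z_{l+1}|\lesssim\sqrt L$. For $\tau<0$ this holds because it is supported on $l\le L$ and has bounded variation. For $\tau>0$ it vanishes below $L$, and above $L$ it decreases and is at most $f_l$. Summation by parts then gives $|g_\theta|\lesssim V_L/[\sqrt{\sin\theta}\,(1-\cos\theta)]$. Inserting this in Eq. (11) and using Eq. (10) proves Eq. (12).

We can now state the main result. Let $C(\tau)=\langle\mathbf S(\tau)\cdot\mathbf S(0)\rangle$ be the autocorrelation of the impurity spin on the same sphere.

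**Result III.** *For either cutoff, all $U$ and $E_d$, and $\epsilon\equiv(\Gamma+\Delta)/E_F\le\frac12$,*

$$
|A+I|\lesssim\epsilon\ln\frac1\epsilon,\qquad\text{where}\qquad I=\int_0^\infty\frac{\Delta\,d\tau}{2\cosh^2(\Delta\tau/2)}\;C(\tau).\tag{13}
$$

The weight in $I$ is normalized, and its width is set by the time of flight $\pi/\Delta$ between the poles. The mirage therefore measures how much memory of its direction the impurity spin keeps during that time. Equation (13) is a finite-size counterpart of the infinite-metal results of Refs. [11,12]. It holds for the true quadratic dispersion and throughout the crossover in $T_K/\Delta$.

The proof has three steps. The first is an exact identity from spin conservation. We have $\partial_tS^+=\sum_lV_l(c^\dagger_{l\uparrow}d_\downarrow-d^\dagger_\uparrow c_{l\downarrow})$ and $F(t,t)=\frac23C(|t|)$. With $D=\sum_lV_l^2G_l$, Eq. (8) gives

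$$
\frac{d}{dt}F(t,t)=\int D(t-\tau')F(t,\tau')\,d\tau'-\int D(\tau-t)F(\tau,t)\,d\tau .
$$

Multiplying by $\phi(t)=\frac12\tanh(\Delta t/2)$ and integrating by parts, we obtain

$$
\tfrac23I=-\iint[\phi(\tau)-\phi(\tau')]\,D(\tau-\tau')\,F(\tau,\tau') .
$$

Define $\eta$ by $D(s)=V_L^2\,[\frac12\coth(\Delta s/2)+\eta(s)]$. The subtraction formula for the hyperbolic tangent reads

$$
[\phi(\tau)-\phi(\tau')]\,\tfrac12\coth\frac{\Delta(\tau-\tau')}2=\tfrac14-\phi(\tau)\phi(\tau').
$$

The constant $\frac14$ drops out by Eq. (9). Adding Eq. (11) at $\theta=\pi$ yields

$$
\tfrac23(A+I)=V_L^2\!\iint\!\Big\{g(\tau)g(-\tau')+\phi(\tau)\phi(\tau')-[\phi(\tau)-\phi(\tau')]\,\eta(\tau-\tau')\Big\}F .\tag{14}
$$

For equally spaced levels with equal couplings, $g=\phi$ and $\eta=0$, so the integrand vanishes.

The second step concerns only free electrons. With $G_L=\frac12{\rm sgn}$, we claim that

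$$
|g(s)-\phi(s)|\lesssim\frac1{1+E_F|s|},\qquad|\eta(s)|\lesssim\frac1{\Delta|s|\,(1+E_F|s|)} .\tag{15}
$$

Let $p_l=(2l+1)f_l$ for the first bound and $p_l=(2l+1)f_l^2$ for the second, with $p_l=0$ outside $0\le l\le M$. Put $t=|s|$ and $a_j=p_{L\pm j}/p_L$, where $\pm$ is the sign of $s$. Then

$$
W_j\equiv\sum_{i=1}^j|a_i-a_{i-1}|\lesssim\min(j/L,1).\tag{16}
$$

For the sharp cutoff, $a_j$ has slope $\pm2/\Delta$ and drops to zero, by a bounded amount, at some $j>L$. For the smooth cutoff, $f_{l-1}-f_l=2lf_{l-1}/(M+1+l)$ implies $|p_l-p_{l-1}|\lesssim(1+l^2/M)f_{l-1}$. These increments are bounded and their sum is $\lesssim L$, while $p_L\gtrsim L$. This proves Eq. (16).

The level distances are $|x_{L\pm j}|=y(j)$, with $y(j)=j\Delta+j^2$ for the upper sign and $y(j)=j\Delta-\min(j,L)^2$ for the lower one. In both cases $y$ increases, $y(j)\ge j\Delta/2$, $|y(j)-j\Delta|\le j^2$ and $|y'(j)-\Delta|\le2j$. Set $h_j=a_je^{-y(j)t}-e^{-j\Delta t}$, so that $h_0=0$. Expanding $\tanh$ and $\coth$ in geometric series gives

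$$
|g-\phi|=\Big|\sum_{j\ge1}(-1)^jh_j\Big|\le\sum_{j\ge1}|h_j-h_{j-1}|,\qquad|\eta|\le\sum_{j\ge1}|h_j| .
$$

Since $a_j$ has bounded variation, these sums are $\lesssim1$ and $\lesssim1/(\Delta t)$ respectively. This settles the case $E_Ft\le1$.

For $E_Ft>1$, write $h_j=(a_j-1)e^{-y(j)t}+k(j)$, with $k(j)=e^{-y(j)t}-e^{-j\Delta t}$. For real $j\geq0$,

$$
|k(j)|\le j^2t\,e^{-j\Delta t/2},\qquad|k'(j)|\le(2jt+\Delta j^2t^2)\,e^{-j\Delta t/2}.
$$

It follows that

$$
\sum_j|h_j|\lesssim\sum_j\Big(\frac jL+j^2t\Big)e^{-j\Delta t/2}\lesssim\frac1{\Delta E_Ft^2},
$$

and, after a summation by parts,

$$
\sum_j|h_j-h_{j-1}|\le2\sum_jW_j\big(e^{-y(j)t}-e^{-y(j+1)t}\big)+\int_0^\infty|k'|\lesssim\frac1{L\Delta t}+\frac1{\Delta^2t}\lesssim\frac1{E_Ft}.
$$

This proves Eq. (15).

The third step is to estimate Eq. (14). Let $\tau_0=1/(\Gamma+\Delta)$. Since $\phi$ is odd, the sum of the first two terms in braces is $\lesssim(1+E_F|\tau|)^{-1}+(1+E_F|\tau'|)^{-1}$. For each of these we use the one-dimensional bounds of Eq. (10) at times below $\tau_0$, and the quadrant bound at later times. Their contribution is

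$$
\lesssim V_L\int_0^{\tau_0}\frac{d\tau}{1+E_F\tau}+\frac1{E_F\tau_0}\lesssim\epsilon\ln\frac1\epsilon,
$$

because $V_L\le\Gamma+\Delta$.

In the last term put $s=\tau-\tau'$. For $|s|\le\tau_0$ we use $|F|\le1$ and $\int|\phi(\tau'+s)-\phi(\tau')|\,d\tau'=|s|$. For $|s|>\tau_0$ we use $|\phi(\tau)-\phi(\tau')|\le\Delta|s|/4$ and the quadrant bound. The contribution is

$$
\lesssim\Gamma\int_0^{\tau_0}\frac{ds}{1+E_Fs}+\frac1{E_F\tau_0}\lesssim\epsilon\ln\frac1\epsilon .
$$

This completes the proof of Result III.

The size dependence of the mirage now follows from properties of the impurity alone. Write $C(\tau)=\int e^{-\omega\tau}d\mu(\omega)$, where $\mu$ is the positive spectral measure of $\mathbf S$. Then

$$
I=\int\kappa(\omega/\Delta)\,d\mu(\omega),\qquad\kappa(x)=x\int_0^\infty e^{-xu}\tanh\frac u2\,du .
$$

The inequalities $1-e^{-v}\le\tanh v\le\min(1,v)$ give $1/(1+2x)\le\kappa(x)\le\min(1,1/2x)$. Let $\chi=\frac23\int d\mu/\omega$ be the local susceptibility, and $\omega_T$ the lowest triplet energy of the axial channel at the same $n$. Then

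$$
\frac32\,\frac{\omega_T}{\Delta+2\omega_T}\,\chi\Delta\;\le\;I\;\le\;\frac34\,\chi\Delta .\tag{17}
$$

At strong coupling, where $\omega_T\simeq\Delta$ [10], the two bounds differ only by a factor $3/2$.

There is also a lower bound that needs no dynamical input. Let $P$ be the probability that $d$ is singly occupied. Then $\int d\mu=\frac34P$, and the double commutator of $\mathbf S$ with $K$ gives $\int\omega\,d\mu=\frac38|\langle H_V\rangle|$. The equation of motion gives $|\langle d_\sigma^\dagger c_{l\sigma}\rangle|\le V_l/|x_l|$ for $l\ne L$, so $|\langle H_V\rangle|\lesssim V_L+\Gamma\ln L$. Jensen's inequality for $1/(1+2x)$ yields

$$
I\ge\frac34\,\frac{P^2}{P+|\langle H_V\rangle|/\Delta}\gtrsim\frac{P^2}{1+(\Gamma/\Delta)\ln L}.\tag{18}
$$

Now let $L\to\infty$ with $\Gamma/\Delta$ bounded and $P$ bounded away from zero. The error in Eq. (13) is then $O(\ln L/L)$. By Eqs. (12) and (18), the correlation at the antipode exceeds that at any fixed latitude by a factor at least of order $L/\ln L$, for every $U$. The mirage becomes sharper as the sphere grows.

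In physical units $\Delta=\hbar v_F/R$, and the correlation per unit area at the antipode is $Ak_F/2\pi R$. Two limits are of interest. If the spin stays frozen during the flight, $C\simeq\frac34$. If $R$ greatly exceeds the Kondo length $\xi_K=\hbar v_F/T_K$, the standard Fermi-liquid description [16] makes $C$ integrable on the scale $\hbar/T_K$. Then $I\simeq\frac34\chi\Delta$, and we define $T_K$ by $\chi=1/4T_K$. The correlation per unit area crosses over as

$$
-\frac{3k_F}{8\pi R}\quad(R\ll\xi_K)\qquad\longrightarrow\qquad-\frac{3k_F\xi_K}{32\pi R^2}\quad(R\gg\xi_K).\tag{19}
$$

Unlike Results I–III and Eqs. (17) and (18), Eq. (19) takes the known limiting behavior of $C$ as input. Its second form also requires $\Delta/T_K\gg\epsilon\ln(1/\epsilon)$, because the error in Eq. (13) is additive.

We can also settle the sign of the correlation between two impurities, which was inferred in Ref. [2] and studied numerically for corrals [5]. Let spins $\mathbf S_1$ and $\mathbf S_2$ couple, with nonzero exchanges $J_1$ and $J_2$, to the orbitals $\sqrt{f_l}\,Y_l(0)$ and $\sqrt{f_l}\,Y_l(\pi)$, with $f_l$ from Eq. (2). The product of these amplitudes again has the form (5), so the spins are attached to opposite ends of one chain. The proof of Result I applies with $\mathbf S_2$ as the last site. For $\nu$ axial conduction electrons, $1\le\nu\le2M+1$, it gives

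$$
{\rm sgn}\,\langle\mathbf S_1\cdot\mathbf S_2\rangle=(-1)^{\nu+1}\,{\rm sgn}(J_1J_2).\tag{20}
$$

Identical impurities are thus correlated ferromagnetically for odd $\nu$ and antiferromagnetically for even $\nu$, however strongly each is screened.

To summarize, the magnetic mirage first seen in small clusters is an exact property of the interacting impurity on a sphere. For a smooth orbital its sign depends only on a parity and on the sign of the exchange, and the open-shell Anderson mirage cannot exceed that of a perfect singlet with the Fermi orbital. For both cutoffs, the open-shell amplitude in the wide-band limit is the impurity spin autocorrelation averaged over the time of flight.

Equations (4) and (20) extend to any host whose two foci satisfy Eq. (5). One example is a tight-binding surface of revolution with an atom at each tip and hopping only within and between adjacent rings, since its axial channel is already a chain. We have not determined the closed-shell amplitude. Nor do the proofs cover elliptical corrals, for which Eq. (5) is not expected to hold, or levels broadened by leakage.
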